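\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\mir}{\mathrm{mir}}
\newcommand{\fr}{\mathrm{free}}

\title[Isovariant maps that lower dimension]
{A counterexample to the \\ isovariant Borsuk--Ulam conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wasserman conjectured in 1991 that for every compact Lie group $G$ an
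isovariant map $V\to W$ of real $G$-modules can exist only if
$\dim V/V^G\le\dim W/W^G$. We disprove the conjecture. For $G=SO(3)$,
and hence for $SU(2)$ and every other compact Lie group mapping onto
$SO(3)$, there are isovariant maps $\R^{185k}\to\R^{184k+c}$ between
modules without non-zero fixed vectors, where $k$ is arbitrary and $c$
is a constant. The proof controls obstructions by mapping degrees. A
primary obstruction for the subgroup $O(2)$ is cancelled by changing a
degree on the boundary of a manifold piece, and an equivariant map of
degree zero allows us to pass from the proper subgroups to the whole
rotation group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Obstructions and mapping degrees}\label{sec:idea}

Theorems of Borsuk--Ulam type assert that maps with prescribed symmetry
cannot lower dimension. In his work on equipartitions of masses by two
hyperplanes, \v Zivaljevi\'c \cite{Z} approaches such a statement in
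two steps. He first cuts the domain into a few invariant manifolds, so
that the primary obstruction becomes a mapping degree on the boundary
of one of them. He then finds the possible degrees from a single model
map and the relation
\begin{equation}\label{eqn:rel}
\deg f-\deg g=\sum_j a_j\,|G/H_j|,\qquad a_j\in\Z,
\end{equation}
between equivariant maps of a finite group, see \cite{KB}. In the
decisive cases the degree is $4$ modulo $8$ and so cannot vanish. (See
also \cite{BFHZ} for a critical discussion and a proof of the
equipartition theorem by degrees.)

We take two similar steps in a different problem, where they lead to
the opposite conclusion. The boundary degree turns out to be arbitrary.
Moreover, for the rotation group the analogue of (\ref{eqn:rel}), with
Euler characteristics in place of cardinalities, allows the degrees on
all fixed spheres to vanish at once. The outcome is a family of maps
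which were conjectured not to exist. We use none of the theorems of \cite{Z}.

\subsection{The isovariant Borsuk--Ulam problem}

Throughout, maps are continuous and a \emph{$G$-module} is a finite
dimensional orthogonal representation of a compact Lie group $G$. The
stabilizer of a point $x$ is $G_x$, the fixed set of a subgroup $K$ in
$X$ is $X^K$, and $S(V)$ is the unit sphere of $V$.

The Borsuk--Ulam theorem says that an odd map $\R^n\to\R^m$ vanishing
only at the origin exists only if $n\le m$. Such a map preserves the
stabilizers of the antipodal action. Wasserman \cite{Wa} proposed this
as the form of the theorem that should hold for all groups.

\begin{defn}
A $G$-map $f:X\to Y$ is \emph{isovariant} if $G_{f(x)}=G_x$ for all
$x\in X$. A compact Lie group $G$ is a \emph{Borsuk--Ulam group} if
\begin{equation}\label{eqn:BU}
\dim V-\dim V^G\le \dim W-\dim W^G
\end{equation}
whenever there is an isovariant map $V\to W$ of $G$-modules. The
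\emph{isovariant Borsuk--Ulam constant} $c_G$ is the largest
$c\in[0,1]$ such that (\ref{eqn:BU}) holds for all such maps after its
left side is multiplied by $c$.
\end{defn}

\begin{prob}[Wasserman's conjecture \cite{Wa}]\label{prob:main}
Is every compact Lie group a Borsuk--Ulam group? Equivalently, is
$c_G=1$ for all $G$?
\end{prob}

The answer is positive for solvable groups and for many finite groups
(Section~\ref{sec:old}). To our knowledge no group was known to violate
(\ref{eqn:BU}), and the problem had not been decided for any connected
non-abelian group.

\section{New results}\label{sec:new}

Our main theorem answers Problem~\ref{prob:main} in the negative. Let
$\Ha_n$ be the irreducible $SO(3)$-module of harmonic homogeneous
polynomials of degree $n$ on $\R^3$, which has dimension $2n+1$. Put
\begin{equation}\label{eqn:VW}
\begin{aligned}
V_0&=\Ha_1^{\oplus3}\oplus\Ha_{10}\oplus\Ha_{18}\oplus\Ha_{28}
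\oplus\Ha_{30}, &\qquad \dim V_0&=185,\\
W_0&=\Ha_{11}\oplus\Ha_{19}\oplus\Ha_{29}\oplus\Ha_{31},
& \dim W_0&=184 .
\end{aligned}
\end{equation}
Neither module has a non-zero fixed vector.

\begin{thm}\label{thm:main}
There is an $SO(3)$-module $Y$ without non-zero fixed vectors such that
for every $k\ge1$ there exists an $SO(3)$-isovariant map
\[
V_0^{\oplus k}\longrightarrow W_0^{\oplus k}\oplus Y .
\]
This map lowers dimension by $k-\dim Y$. In particular $SO(3)$ is not a
Borsuk--Ulam group.
\end{thm}

\begin{cor}\label{cor:main}
If a compact Lie group $G$ has $SO(3)$ as a quotient, then
$c_G\le184/185$. This applies to $SU(2)$, $U(2)$, $O(3)$ and $SO(4)$.
A connected compact Lie group of dimension at most $7$ is a
Borsuk--Ulam group if and only if it is a torus.
\end{cor}

Theorem~\ref{thm:main} rests on two results. The first says that, up to
a bounded error, isovariant maps for the rotation group can be
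assembled from isovariant maps for its proper subgroups. No
compatibility between the latter is required.

\begin{thm}\label{thm:global}
Let $V$ and $W$ be modules of $G=SO(3)$ with $V^G=W^G=0$. Suppose that
for every proper closed subgroup $K\subset G$ there is a $K$-isovariant
map $V\to W$. Then there is a $G$-module $Y$ with $Y^G=0$ such that for
every $k\ge 1$ there is a $G$-isovariant map
$V^{\oplus k}\to W^{\oplus k}\oplus Y$.
\end{thm}

The second concerns the group $O(2)$. Here $\C_m$ is its
two-dimensional module of weight $m$ and $\sigma$ is the determinant
module (Section~\ref{sec:rotation}).

\begin{thm}\label{thm:local}
There exists an $O(2)$-isovariant map
\[
\C_1^{\oplus3}\longrightarrow
\C_{11}\oplus\C_{19}\oplus\C_{29}\oplus\C_{31}\oplus\sigma .
\]
\end{thm}

The steps of the proofs are put together in Section~\ref{sec:summary}.

\medskip\noindent
{\bf Caveat:} We do not decide whether every \emph{finite} group is a
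Borsuk--Ulam group, nor do we treat the simple Lie groups of higher
rank. The ratio $184/185$ is not claimed to be optimal.

\begin{rem}
Theorem~\ref{thm:main} is consistent with the validity of
(\ref{eqn:BU}) for the subgroups of $SO(3)$. For example, $O(2)$ fixes
a four-dimensional subspace of $V_0$ and no non-zero vector of $W_0$.
An $O(2)$-isovariant map may discard these four dimensions, while the
map of Theorem~\ref{thm:local} adds only three.
Theorem~\ref{thm:global} shows that the saving survives for $SO(3)$,
although this group fixes none of the discarded vectors.
\end{rem}

\section{Related results and background information}\label{sec:old}

\subsection{Borsuk--Ulam groups}

Wasserman \cite{Wa} proved that tori and finite solvable groups are
Borsuk--Ulam groups and that this class is closed under quotients and
extensions. He also gave an arithmetic condition on the orders of
elements which covers a number of finite simple groups. Nagasaki and
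Ushitaki \cite{NU} added all the groups $PSL(2,q)$. Nagasaki showed
that $c_G>0$ for every compact Lie group \cite{N03}, and gave explicit
lower bounds for connected groups \cite{N18}. We know of no earlier
upper bound for $c_G$ smaller than $1$. The general technique of
building isovariant maps one orbit type at a time is developed by Dula
and Schultz \cite{DS}.

\subsection{Equivariant maps of degree zero}

Maps which are merely equivariant have long been known to lower
dimension. An $SO(3)$-map of $S(\Ha_2)$ to itself of degree zero, which
goes back to Floyd, was used by Conner and Montgomery \cite{CM} to
construct a fixed point free action on a Euclidean space. Related
constructions for connected non-abelian groups are due to Hsiang and
Hsiang \cite{HH} and Oliver \cite{Ol}. Null-homotopic self-maps serve to
produce counterexamples to equivariant statements of Borsuk--Ulam type
in the work of Bartsch \cite{Ba}, and more recently in \cite{AK,AKS}.

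The material of our Appendix belongs to this circle of ideas, and is
included to have a complete proof of the exact statement we need. The
new steps are the choice of the modules (\ref{eqn:VW}),
Theorem~\ref{thm:local}, and the passage from equivariant to isovariant
maps at bounded cost in Section~\ref{sec:gluing}.

\section{Preliminaries, definitions, notation}

\subsection{Isovariant maps}\label{sec:iso}

We refer to \cite{Br} for the slice theorem, invariant tubular
neighborhoods, and the equivariant embedding theorem of Mostow and
Palais.

A $G$-map $f$ always satisfies $G_x\subset G_{f(x)}$, so isovariance
means that an element fixing $f(x)$ also fixes $x$. Compositions and
products of isovariant maps are isovariant, and an isovariant map
remains so for each closed subgroup. Injective $G$-maps are isovariant,
and so is the projection $V\oplus\R^m\to V$ along a trivial summand. An
isovariant map $f:S(V)\to W$ has the isovariant \emph{radial extension}
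$V\to W$, $rx\mapsto rf(x)$, $r\ge0$. Finally, if $V,W$ are $G$-modules
and $f:V\to W$ is $K$-isovariant, then $gfg^{-1}$ is
$gKg^{-1}$-isovariant.

\subsection{The rotation group}\label{sec:rotation}

Every proper closed subgroup of $SO(3)$ is conjugate to a finite cyclic
group, a dihedral group $\D_{2n}$ of order $2n\ge4$, $SO(2)$, $O(2)$, or
one of the rotation groups $A_4,S_4,A_5$ of the regular polyhedra.
Hence it is conjugate to a subgroup of $O(2)$, $S_4$ or $A_5$.

Write $\Gamma=O(2)$ for the subgroup preserving the third coordinate
axis. It is generated by the circle $T=\{t\in\C:|t|=1\}$ of rotations
about this axis and by $\tau=\mathrm{diag}(1,-1,-1)$. The elements of
$\Gamma\setminus T$ are called \emph{reflections}. Each of them is
conjugate to $\tau$ by an element of $T$. The $\Gamma$-modules
$\C_m=\C$ and $\sigma=\R$ are defined by
\[
t\cdot z=t^mz,\quad \tau\cdot z=\bar z\quad(z\in\C_m),\qquad
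t\cdot s=s,\quad\tau\cdot s=-s\quad(s\in\sigma).
\]

The character of $\Ha_n$ at a rotation by the angle $\vartheta$ is
$1+2\sum_{m=1}^n\cos m\vartheta$. The line $\Ha_n^T$ is spanned by the
zonal harmonic, on which $\tau$ acts by $(-1)^n$. Therefore
\begin{equation}\label{eqn:branch}
\Ha_n|_\Gamma\cong\C_1\oplus\dots\oplus\C_n\oplus
\begin{cases}\R,& n\text{ even},\\ \sigma,& n\text{ odd}.\end{cases}
\end{equation}
We abbreviate
\[
E=\C_1^{\oplus3},\qquad
F=\C_{11}\oplus\C_{19}\oplus\C_{29}\oplus\C_{31}\oplus\sigma .
\]

\begin{lem}\label{lem:restrict}
{\rm(a)} There is a $\Gamma$-module $J$ with
$V_0|_\Gamma\cong E\oplus J\oplus\R^4$ and $W_0|_\Gamma\cong F\oplus J$.

{\rm(b)} For $K=S_4$ and for $K=A_5$ the $K$-modules $V_0\oplus\Ha_1$
and $W_0\oplus\R^4$ are isomorphic.
\end{lem}

\begin{proof}
Let $p$ run through $11,19,29,31$. Part (a) follows from
(\ref{eqn:branch}) with
$J=\sigma^{\oplus3}\oplus\bigoplus_p(\C_1\oplus\dots\oplus\C_{p-1})$.

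For (b), note that each element of $K$ has order $m\le5$, and that
$p\equiv\pm1\pmod m$ for each such $m$. Thus the angle of every rotation
in $K$ satisfies $\cos p\vartheta=\cos\vartheta$. Comparing characters
gives $\Ha_p\oplus\R\cong\Ha_{p-1}\oplus\Ha_1$ over $K$, and it remains
to add these four isomorphisms.
\end{proof}

\section{The topology of the gluing problem}\label{sec:gluing}

Suppose that together with a vector $v$ we record a point $z$ of an
auxiliary $G$-space. Only elements of $G_z$ can then fix the record, so
it suffices to encode $v$ by a map which is isovariant for this smaller
group. Gluing such maps by an ordinary partition of unity would
multiply the dimension of the target by the number of charts. We avoid
this by letting different summands of $V^{\oplus k}$ change charts at
different places, as in the shifted coverings of dimension theory. The
resulting sparse vector is then compressed by a Vandermonde matrix.

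\begin{prop}\label{prop:glue}
Let $G$ be a compact Lie group, $Z$ a closed smooth $G$-manifold, and
$V,W$ two $G$-modules. Suppose that for each $z\in Z$ there is a
$G_z$-isovariant map $V\to W$. Then there is an integer $N$ such that
for every $k\ge1$ there exists a $G$-map
\[
\Phi:Z\times V^{\oplus k}\longrightarrow W^{\oplus(k+N)}
\]
with $G_z\cap G_{\Phi(z,v)}\subset G_v$ for all $z$ and $v$.
\end{prop}

\begin{proof}
By the slice theorem and compactness, $Z$ is covered by invariant open
sets $O_1,\dots,O_r$ admitting $G$-maps $\pi_i:O_i\to G/K_i$, where each
$K_i$ is the stabilizer of a point of $Z$. Choose $K_i$-isovariant maps
$f_i:V\to W$ and define
\[
\varphi_i:O_i\times V\to W,\qquad
\varphi_i(z,x)=hf_i(h^{-1}x)\quad\text{where }\pi_i(z)=hK_i .
\]
This is a well defined continuous $G$-map. If $g$ fixes $z$ then
$h^{-1}gh\in K_i$, so the isovariance of $f_i$ gives
\begin{equation}\label{eqn:chart}
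G_z\cap G_{\varphi_i(z,x)}\subset G_x .
\end{equation}

Let $t_1,\dots,t_r$ be an invariant partition of unity subordinate to
the cover, and put $N=r^2$. Given $k$, choose pairwise disjoint
non-degenerate intervals $[a_j,b_j]\subset(0,1/r)$, $1\le j\le k$, and
continuous functions $c_j:[0,1]\to[0,1]$ equal to $0$ on $[0,a_j]$ and
to $1$ on $[b_j,1]$. Define invariant functions
\[
w_{ij}(z)=c_j(t_i(z))\prod_{l<i}\bigl(1-c_j(t_l(z))\bigr).
\]
The support of $w_{ij}$ lies in $O_i$. Since $t_i(z)\ge1/r$ for some
$i$, we have
\begin{equation}\label{eqn:sum}
\sum_{i=1}^r w_{ij}(z)=1-\prod_{i=1}^r\bigl(1-c_j(t_i(z))\bigr)=1
\qquad\text{for each } j.
\end{equation}
Fix $z$. At most $r$ of the intervals $[a_j,b_j]$ contain one of the
numbers $t_1(z),\dots,t_r(z)$. For any other $j$, all $c_j(t_i(z))$ are
$0$ or $1$, and exactly one $w_{ij}(z)$ is non-zero. Hence at most
$k+N$ of the $rk$ numbers $w_{ij}(z)$ are non-zero.

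Choose $rk$ distinct real numbers $\lambda_{ij}$ and let
$e_{ij}=(1,\lambda_{ij},\dots,\lambda_{ij}^{k+N-1})\in\R^{k+N}$. Any set
of at most $k+N$ of these vectors is linearly independent. For
$v=(v_1,\dots,v_k)$ put
\[
\Phi(z,v)=\sum_{i,j}w_{ij}(z)\,\varphi_i(z,v_j)\otimes e_{ij}
\ \in\ W\otimes\R^{k+N},
\]
where a term is zero if $z\notin O_i$. This is a continuous $G$-map.

Suppose that $g$ fixes $z$ and $\Phi(z,v)$. Then
\[
\sum_{i,j}w_{ij}(z)\bigl(g\varphi_i(z,v_j)-\varphi_i(z,v_j)\bigr)
\otimes e_{ij}=0 .
\]
By linear independence, $g$ fixes $\varphi_i(z,v_j)$ whenever
$w_{ij}(z)\ne0$. By (\ref{eqn:sum}) there is such an $i$ for each $j$,
and (\ref{eqn:chart}) shows that $gv_j=v_j$. Thus $g\in G_v$.
\end{proof}

To use the proposition we shall choose $z$ as an equivariant function
of $v$, with values in a manifold $Z$ that does not depend on $k$. This
is possible by Corollary~\ref{cor:universal} in the Appendix.

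\section{Filtrations of $S(E)$ and $F$}\label{sec:filtration}

In this section and the next we work with the group $\Gamma=O(2)$.

\subsection{The domain}

Identify $E$ with $\{z\in\C_1^{\oplus4}: z_1+z_2+z_3+z_4=0\}$. The
circle $T$ acts freely on $S(E)\cong S^5$, so a non-trivial stabilizer
is generated by a single reflection. The fixed set of $\tau$ is the
sphere $S^2=S(E)\cap\R^4$. Hence the non-free points form the closed
invariant submanifold
\[
\Sigma=T\cdot S^2\cong (T\times S^2)/\{\pm1\},\qquad\dim\Sigma=3 .
\]
Let $\nu$ be its normal bundle, and identify the disc bundle $D(\nu)$
with a closed invariant tubular neighborhood of $\Sigma$. Let $L$ be
the closure of $S(E)\setminus D(\nu)$, so that $\partial L=S(\nu)$. We
shall define a map successively on the terms of the filtration
\[
\Sigma\ \subset\ D(\nu)\ \subset\ D(\nu)\cup L=S(E).
\]
The action on $L$ is free, and $L$ is connected because $\Sigma$ has
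codimension $2$. Therefore $B=L/\Gamma$ is a compact connected
$4$-manifold with non-empty boundary.

\subsection{The target}

The weights $11,19,29,31$ are pairwise coprime. Consequently a vector
of the $9$-dimensional module $F$ is fixed by a non-trivial element of
$T$ exactly when at most one of its four complex coordinates is
non-zero. These vectors form the set
\[
F_{\rot}=\bigcup_{p\in\{11,19,29,31\}}(\C_p\oplus\sigma),
\]
a union of four subspaces of codimension $6$. Let
$F'=F\setminus F_{\rot}$.

A non-trivial stabilizer of a point of $F'$ is generated by a single
reflection. The fixed subspace of $\tau$ in $F$ is $\R^4\times\{0\}$.
Its intersection $\Omega$ with $F'$ is the complement of the four
coordinate axes in $\R^4$, and so is connected. Thus the non-free
points of $F'$ form the connected submanifold
\[
F_{\mir}=T\cdot\Omega\cong(T\times\Omega)/\{\pm1\},
\]
which is closed in $F'$ and has codimension $4$. The set of free points
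of $F$ is $F_{\fr}=F'\setminus F_{\mir}$. By a \emph{meridian} we mean
the boundary of a small normal $4$-disc to $F_{\mir}$.

\begin{lem}\label{lem:pi3}
The space $F_{\fr}$ is $2$-connected, and $\pi_3(F_{\fr})$ is generated
by any meridian.
\end{lem}

\begin{proof}
By general position $F_{\fr}$ is $2$-connected and $F'$ is
$4$-connected. Hence $\pi_3(F_{\fr})\cong H_3(F_{\fr})$, and the
boundary homomorphism $H_4(F',F_{\fr})\to H_3(F_{\fr})$ is onto. By the
Thom isomorphism, $H_4(F',F_{\fr})$ is the group $H_0(F_{\mir})$ with
coefficients in the orientation system of the normal bundle. As
$F_{\mir}$ is connected, this group is generated by any one normal
disc.
\end{proof}

\subsection{Isovariant maps on the tube}\label{sec:tube}

A point $a\in S^2$ is a non-zero vector in $\R^4$ with coordinate sum
zero. It has at least two non-zero coordinates, so $(a,0)\in\Omega$.
Define
\[
f_0:\Sigma\to F_{\mir},\qquad f_0(t\cdot a)=t\cdot(a,0).
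\]
This is well defined since all four weights are odd. It commutes with
$T$ and with $\tau$, and it is isovariant because all stabilizers in
$\Sigma$ and in $F_{\mir}$ have order two.

Let $\xi$ be the pull-back by $f_0$ of the normal bundle of $F_{\mir}$.
This is a $\Gamma$-vector bundle of rank $4$ over $\Sigma$, whose fibers
are subspaces of $F$. Since $\Sigma$ is compact, there is
$\varepsilon>0$ such that
\[
f_0(x)+\eta\in F_{\fr}\qquad\text{for all } x\in\Sigma,\
\eta\in\xi_x,\ 0<|\eta|\le\varepsilon .
\]
A \emph{normal datum} is a $\Gamma$-map $u:S(\nu)\to S(\xi)$ covering
the identity of $\Sigma$. It need not be linear on the fibers. Each
normal datum defines a $\Gamma$-map
\[
f_u:D(\nu)\to F,\qquad f_u(sy)=f_0(x)+s\varepsilon\,u(y)
\qquad(y\in S(\nu_x),\ 0\le s\le1).
\]
It extends $f_0$ and sends $D(\nu)\setminus\Sigma$ to $F_{\fr}$, so it
is isovariant.

The action on $S(\nu)$ is free. Therefore normal data are the sections
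of the bundle
\begin{equation}\label{eqn:sphere}
\bigl(S(\nu)\times_\Sigma S(\xi)\bigr)/\Gamma\longrightarrow\partial B
\end{equation}
with fiber $S^3$. They exist because $\dim\partial B=3$.

\section{Evaluation of the obstruction}\label{sec:obstruction}

We use the obstruction theory for sections of fiber bundles
\cite[Part~III]{St}. Equivariant maps $L\to F_{\fr}$ are the sections of
\begin{equation}\label{eqn:bundle}
(L\times F_{\fr})/\Gamma\longrightarrow B .
\end{equation}
Let $\mathcal P$ be the local system on $B$ formed by the groups $\pi_3$
of the fibers. The fibers are $2$-connected and $\dim B=4$. Hence the
only obstruction to extending $f_u|_{\partial L}$ to a $\Gamma$-map
$L\to F_{\fr}$ is the primary one,
\[
\theta(u)\in H^4(B,\partial B;\mathcal P).
\]

\begin{prop}\label{prop:obstruction}
Every element of $H^4(B,\partial B;\mathcal P)$ is equal to $\theta(u)$
for some normal datum $u$. In particular $\theta(u)=0$ for some $u$.
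\end{prop}

\begin{proof}
Triangulate $B$ and fix a normal datum $u_0$. Let $\mathcal Z$ be the
local system on $\partial B$ formed by the groups $\pi_3(S^3)\cong\Z$ of
the fibers of (\ref{eqn:sphere}). Any other normal datum $u$ has a
primary difference $d(u,u_0)\in H^3(\partial B;\mathcal Z)$. Every class
occurs in this way. Indeed, over a $3$-simplex of $\partial B$ a section
is a map to $S^3$, and we may change it relative to the boundary of the
simplex by a map of arbitrary degree. Since $\partial B$ has no
simplices of higher dimension, these changes are unconstrained.

The formula $\eta\mapsto f_0(x)+\varepsilon\eta$ defines a map from the
bundle (\ref{eqn:sphere}) to the restriction of (\ref{eqn:bundle}) to
$\partial B$. It takes the section $u$ to the section
$f_u|_{\partial L}$, and it takes each fiber to a meridian. By
Lemma~\ref{lem:pi3} it induces an epimorphism of local systems
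$\mathcal Z\to\mathcal P|_{\partial B}$. Consider the homomorphisms
\[
H^3(\partial B;\mathcal Z)\xrightarrow{\ j\ }
H^3(\partial B;\mathcal P)\xrightarrow{\ \delta\ }
H^4(B,\partial B;\mathcal P).
\]
The coefficient homomorphism $j$ is onto because $\dim\partial B=3$.
The coboundary $\delta$ is onto because $H^4(B;\mathcal P)=0$, as $B$ is
a connected $4$-manifold with non-empty boundary.

The primary obstructions to extending two sections given on a
subcomplex differ by the coboundary of their primary difference
\cite[\S36]{St}. Thus, with a sign depending only on conventions,
\[
\theta(u)-\theta(u_0)=\pm\,\delta j\bigl(d(u,u_0)\bigr).
\]
We have shown that the right side takes all values.
\end{proof}

\section{Summary of proofs of main results}\label{sec:summary}

\noindent{\bf Proof of Theorem~\ref{thm:local}.}
By Proposition~\ref{prop:obstruction} there is a normal datum $u$ with
$\theta(u)=0$. The isovariant map $f_u:D(\nu)\to F$ of
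Section~\ref{sec:tube} then extends over $L$ by a $\Gamma$-map with
values in $F_{\fr}$. The resulting map $S(E)\to F$ is isovariant, and so
is its radial extension $E\to F$. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:global}.}
Let $X$ be the module of Proposition~\ref{prop:zero}. Since $X^G=0$, all
stabilizers in $Z=S(X)$ are proper subgroups. So
Proposition~\ref{prop:glue} provides an integer $N$, and for each $k$ a
map $\Phi$. Put $Y=X\oplus W^{\oplus N}$. Then $Y^G=0$, and $Y$ does not
depend on $k$.

The sphere $S(V^{\oplus k})$ has no fixed points. By
Corollary~\ref{cor:universal} there is a $G$-map
$\psi:S(V^{\oplus k})\to S(X)$. Define
\[
f:S(V^{\oplus k})\to X\oplus W^{\oplus(k+N)}\cong W^{\oplus k}\oplus Y,
\qquad f(v)=\bigl(\psi(v),\,\Phi(\psi(v),v)\bigr).
\]
This map is equivariant, and
$G_{f(v)}=G_{\psi(v)}\cap G_{\Phi(\psi(v),v)}\subset G_v$. Hence $f$ and
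its radial extension are isovariant. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}.}
By Theorem~\ref{thm:global} it suffices to find a $K$-isovariant map
$V_0\to W_0$ for each proper closed subgroup $K$. By
Sections~\ref{sec:iso} and \ref{sec:rotation} we may assume that $K$ is
$O(2)$, $S_4$ or $A_5$. For $K=O(2)$ we use Lemma~\ref{lem:restrict}(a)
and take the composition
\[
V_0\cong E\oplus J\oplus\R^4\longrightarrow E\oplus J
\longrightarrow F\oplus J\cong W_0 ,
\]
where the first arrow is the projection and the second is the product
of the map of Theorem~\ref{thm:local} with the identity of $J$. For
$K=S_4$ or $A_5$ we use Lemma~\ref{lem:restrict}(b) and take the linear
map
\[
V_0\hookrightarrow V_0\oplus\Ha_1\cong W_0\oplus\R^4\longrightarrow W_0 .
\]
All these arrows are isovariant. \hfill$\square$

\medskip
\noindent{\bf Proof of Corollary~\ref{cor:main}.}
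Let $G$ act on the modules of Theorem~\ref{thm:main} through an
epimorphism $G\to SO(3)$. Stabilizers are replaced by their preimages,
so the maps remain isovariant and no fixed vectors appear. Thus
$185k\,c_G\le184k+\dim Y$ for all $k$, which gives $c_G\le184/185$.

The only compact simple Lie algebra of dimension at most $7$ is
$\mathfrak{so}(3)$. So the adjoint group of a connected non-abelian
compact group of dimension at most $7$ is $SO(3)$ or
$SO(3)\times SO(3)$, and the first assertion applies. Tori are
Borsuk--Ulam groups by \cite{Wa}. \hfill$\square$

\section{Appendix: Mapping degrees of $SO(3)$-maps}\label{sec:appendix}

In this section $G=SO(3)$, and $\chi$ denotes the Euler characteristic.
The components of a manifold may have different dimensions.

\subsection{The degree of a model map}

The following form of the classical formula for the index of a gradient
realizes a relation of type (\ref{eqn:rel}) by an explicit map.

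\begin{lem}\label{lem:degree}
Let $S$ be the unit sphere in a Euclidean space of dimension at least
$2$, and let $q:S\to\R$ be a smooth function with $0$ as a regular
value. Then the map
\[
h_q:S\to S,\qquad
h_q(x)=\frac{q(x)x+\nabla q(x)}{|q(x)x+\nabla q(x)|},
\]
has degree $1-\chi(\{q\le0\})$.
\end{lem}

\begin{proof}
The gradient $\nabla q(x)$ is orthogonal to $x$, so the denominator does
not vanish. A small perturbation of $q$ changes neither side of the
formula, so we may assume that $q$ is a Morse function. Take
$C>\max|q|$ and consider the homotopy
\[
R(x,s)=(q(x)+s)x+\nabla q(x),\qquad 0\le s\le C .
\]
Since $\langle R(x,C),x\rangle>0$, the normalized map at $s=C$ has
degree $1$. The zeros of $R$ are the pairs $(x,-q(x))$, where $x$ is a
critical point with $q(x)<0$. The differential of $R$ at such a pair is
$(\zeta,s')\mapsto \mathrm{Hess}_xq\,(\zeta)+s'x$. Orient
$S\times[0,C]$ as a spherical shell with $s$ increasing outwards. Then
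this zero has the sign $(-1)^{\mathrm{ind}\,x}$, and summing over the
zeros gives
\[
1-\deg h_q=\sum_{\nabla q(x)=0,\ q(x)<0}(-1)^{\mathrm{ind}\,x}
=\chi(\{q\le0\}). \qedhere
\]
\end{proof}

\subsection{A relation between Euler characteristics}

The next lemma writes out a known idempotent of the Burnside ring of
$SO(3)$. See \cite[Chapter~IV]{tD} for the general theory.

\begin{lem}\label{lem:euler}
There is a closed smooth $G$-manifold $M$ with $M^G=\emptyset$ and
$\chi(M^K)=1$ for every proper closed subgroup $K$.
\end{lem}

\begin{proof}
Consider the seven subgroups $H$ and the integers $a_H$ in the first two
columns of the following table. The remaining columns list the numbers
$\chi((G/H)^K)$.
\[
\begin{array}{c|r|ccccccc}
H & a_H & K=\D_4 & \D_6 & \D_8 & \D_{10} & A_4 & S_4 & A_5\\ \hline
O(2)    &  1 & 3&1&1&1&0&0&0\\
A_5     &  1 & 2&2&0&2&2&0&1\\
S_4     &  1 & 4&2&2&0&1&1&0\\
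A_4     & -1 & 2&0&0&0&2&0&0\\
\D_{10} & -1 & 0&0&0&2&0&0&0\\
\D_8    & -1 & 6&0&2&0&0&0&0\\
\D_6    & -2 & 0&2&0&0&0&0&0
\end{array}
\]
The first row counts the $K$-invariant lines in $\R^3$, since
$G/O(2)=\R P^2$. In the other rows $(G/H)^K$ is a finite set with
$m\,|N_G(K)|/|H|$ elements, where $m$ is the number of subgroups of $H$
conjugate to $K$ in $G$. The normalizers are
\[
\begin{gathered}
N_G(\D_4)=N_G(A_4)=N_G(S_4)=S_4,\qquad N_G(A_5)=A_5,\\
N_G(\D_{2n})=\D_{4n}\quad(n\ge3).
\end{gathered}
\]
The group $A_5$ has $5,10,6,5$ subgroups of types
$\D_4,\D_6,\D_{10},A_4$. The group $S_4$ has $4,4,3,1$ subgroups of
types $\D_4,\D_6,\D_8,A_4$. The groups $A_4$ and $\D_8$ have one and two
subgroups of type $\D_4$, respectively. This accounts for all entries.

We claim that for every proper closed subgroup $K$,
\begin{equation}\label{eqn:idempotent}
\sum_H a_H\,\chi\bigl((G/H)^K\bigr)=1 .
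\end{equation}
For the groups $K$ in the table this is read off the columns. Any other
$K$ is finite cyclic (possibly trivial), dihedral of order at least
$12$, or conjugate to $SO(2)$ or $O(2)$. Its fixed set in $\R P^2$ is a
point, a point together with a circle, or all of $\R P^2$, so it has
Euler characteristic $1$. The six finite groups $H$ contribute zero.
Indeed, if $K$ is not cyclic then $(G/H)^K$ is empty. If $K$ is cyclic
then a circle containing $K$ acts on the closed manifold $(G/H)^K$
without fixed points. This proves (\ref{eqn:idempotent}).

Let $P_H$ be a point if $a_H=1$, and otherwise a closed non-orientable
surface with $\chi(P_H)=a_H$. Let $G$ act trivially on $P_H$. By
(\ref{eqn:idempotent}), the manifold $M=\bigsqcup_H(G/H\times P_H)$ has
the required properties.
\end{proof}

\subsection{Maps of degree zero}

\begin{prop}\label{prop:zero}
There are a $G$-module $X$ with $X^G=0$ and a $G$-map $h:S(X)\to S(X)$
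such that, for every proper closed subgroup $K$, the sphere $S(X^K)$ is
non-empty and the restriction $h^K:S(X^K)\to S(X^K)$ is null-homotopic.
\end{prop}

\begin{proof}
By the Mostow--Palais theorem, the manifold $M$ of
Lemma~\ref{lem:euler} has a smooth equivariant embedding in a module
$X_0\oplus\R^m$, where $X_0^G=0$ and $\R^m$ is trivial. Since
$M^G=\emptyset$, the image lies in $(X_0\setminus\{0\})\times\R^m$. Put
$X=X_0\otimes\R^{m+2}$, so that $X^G=0$. The map
\[
(x,y)\longmapsto\frac{x}{|x|}\otimes\frac{(1,|x|,y)}{|(1,|x|,y)|}
\]
is a smooth equivariant embedding of $(X_0\setminus\{0\})\times\R^m$ in
$S(X)$. We may therefore regard $M$ as an invariant submanifold of
$S(X)$.

Let $Q$ be a small closed metric tubular neighborhood of $M$ in $S(X)$.
Choose a smooth function $q$ on $S(X)$, depending only on the distance
to $M$, such that $Q=\{q\le0\}$ and $0$ is a regular value. Then $q$ is
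invariant, so $\nabla q$ and $h=h_q$ are equivariant.

Let $K$ be a proper closed subgroup. As $\chi(M^K)=1$, the set $M^K$ is
non-empty. Hence $X^K=X_0^K\otimes\R^{m+2}$ has dimension at least $2$.
At a point of $S(X^K)$ the vector $\nabla q$ is fixed by $K$, so it is
tangent to $S(X^K)$. It follows that $0$ is a regular value of the
restriction of $q$ to $S(X^K)$, and that $h^K$ is the map associated
with this restriction in Lemma~\ref{lem:degree}. The equivariant
deformation retraction of $Q$ onto $M$ retracts $Q^K$ onto $M^K$, so
\[
\deg h^K=1-\chi(Q^K)=1-\chi(M^K)=0 .
\]
By Hopf's theorem $h^K$ is null-homotopic.
\end{proof}

\begin{cor}\label{cor:universal}
Every closed smooth $G$-manifold $P$ without fixed points admits a
$G$-map to the sphere $S(X)$ of Proposition~\ref{prop:zero}.
\end{cor}

\begin{proof}
A compact smooth manifold with a smooth action of a compact Lie group
is a finite equivariant $CW$-complex \cite{Il}. So $P$ is built from
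finitely many cells $G/K\times D^n$, and each $K$ is a proper subgroup.
We add these cells one at a time.

Suppose that a $G$-map $\psi:P'\to S(X)$ is defined on a subcomplex, and
that the next cell is attached by a map $\alpha:S^{n-1}\to(P')^K$. The
composition $h^K\circ\psi\circ\alpha:S^{n-1}\to S(X^K)$ is
null-homotopic, so it extends to a map $D^n\to S(X^K)$. (For $n=0$ we
use that $S(X^K)$ is non-empty.) This extension determines an
equivariant extension of $h\circ\psi$ over the cell. After finitely many
steps we obtain a $G$-map defined on $P$.
\end{proof}

\end{document}
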